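\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ld}{\Lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\In}{\mathcal I}
\newcommand{\Out}{\mathcal O}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\Dt}{D^{\top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Cusped attractors for the Einstein flow]{Cusped hyperbolic manifolds as attractors for the Einstein flow}
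\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lorentz cone over a complete hyperbolic manifold of finite volume and dimension $n\geq3$ is future stable as a solution of the vacuum Einstein equations. The perturbation has to be uniformly small with finitely many derivatives, but it need not be symmetric and need not decay in the cusps. The development is future geodesically complete, and its rescaled slices converge on compact sets to the hyperbolic metric. Earlier stability theorems for Lorentz cones require a positive injectivity radius and yield uniform decay. We show that uniform decay can fail in a cusp, along which a gravitational wave may travel forever without losing amplitude. The proof combines energy estimates of Maxwell type in Gaussian normal gauge, which do not involve the injectivity radius, with a null structure of the equations in the collapsed region.
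\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $(M,\gamma)$ be a complete hyperbolic manifold of dimension $n\geq3$. Its \emph{Lorentz cone}
\[
\big((0,\infty)\times M,\ -dt^2+t^2\gamma\big)
\]
is a flat, expanding vacuum spacetime. For closed $M$, Andersson and Moncrief \cite{AM04,AM11} proved that it is future stable. For noncompact $M$, stability was proved by Wang and Yuan \cite{WY} when $n=3$ and by Wang \cite{Wang} when $n\geq4$. The noncompact theory assumes a positive injectivity radius and perturbations which are small in a global Sobolev norm.

This leaves out every noncompact hyperbolic manifold of finite volume, since such a manifold has cusps. These manifolds have a central place in the expected long-time behaviour of the Einstein flow. In the picture of Anderson \cite{And}, Fischer and Moncrief \cite{FM} and Reiris \cite{Rei}, the non-collapsed part of an expanding vacuum spacetime with closed three-dimensional slices approaches Lorentz cones over hyperbolic manifolds of finite volume. Cusps occur whenever the torus decomposition of the slice is nontrivial and has a hyperbolic piece. One would therefore like to know whether a cone with cusps is stable. The corresponding question for the Ricci flow was answered by Bamler \cite{Bam}. For the Einstein flow it has, to our knowledge, remained open in every dimension.

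There is a concrete obstruction to the known methods. On a cusp we have
\begin{equation}\label{cusp}
\gamma=dr^2+e^{-2r}\sigma,\qquad r\geq0,
\end{equation}
with $\sigma$ a flat metric on a closed manifold. In the variables $u=te^{-r}$ and $v=te^{r}$ the cone reads $-du\,dv+u^2\sigma$. Replacing $u^2\sigma$ by a family of flat metrics depending on $u$, subject to one ordinary differential equation, gives an exact plane wave. It moves up the cusp along the rays $u=\mathrm{const}$ with constant amplitude, because the collapse of the cross-section cancels the expansion of the cone. Hence one cannot expect the nonlinear terms to be integrable in time.

In this paper we prove that the cone is nevertheless stable.

\subsection{Main result}
Throughout, $(M,\gamma)$ is a connected, complete hyperbolic manifold of finite volume and dimension $n\geq3$. It is the union of a compact core and finitely many cusps \eqref{cusp}. We put $r=0$ on the core. The norms $C^k$ are the uniform norms defined by $\gamma$ and its connection. We call a tensor \emph{regular} if it is smooth and lies in every $C^k$.

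A metric in Gaussian normal gauge is written as
\begin{equation}\label{gauss}
\breve g=-dt^2+t^2g(t).
\end{equation}
Its curvature $\breve\Rm$ is measured with the Riemannian metric $dt^2+t^2g$. Data $(g_0,k_0)$ are posed at $t=1$, with the sign convention for which the cone has data $(\gamma,-\gamma)$.

\begin{theorem}\label{thm-main}
For every $\delta>0$ there are $N=N(n,\delta)$ and constants $\vep_0,C>0$, depending on $M$ and $\delta$, with the following property. Let $(g_0,k_0)$ be a regular solution of the vacuum constraint equations on $M$ such that
\begin{equation}\label{data}
\vep:=\|g_0-\gamma\|_{C^{N+2}}+\|k_0+\gamma\|_{C^{N+1}}\leq\vep_0.
\end{equation}
Then the future part of the maximal globally hyperbolic development is $[1,\infty)\times M$ with a metric of the form \eqref{gauss}. It is future causally geodesically complete, and
\begin{equation}\label{main-est}
|t\p_tg|_g+t^2|\breve\Rm|\leq C\vep\,\min\big\{1,\ t^{-1+\delta}e^{\frac{n-1}2r}\big\}.
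\end{equation}
As $t\to\infty$, $g(t)$ converges in $C^4$ on compact sets to a complete metric $g_\infty$ which is isometric to $\gamma$.
\end{theorem}

The uniform bound in \eqref{main-est} cannot be improved to uniform decay.

\begin{theorem}\label{thm-wave}
Suppose that some cusp of $M$ has a torus as cross-section. Then there are $c>0$ and data as in Theorem \ref{thm-main}, with $\vep>0$ arbitrarily small, such that
\[
\limsup_{t\to\infty}\ \sup_{\{t\}\times M}t^2|\breve\Rm|\geq c\,\vep .
\]
\end{theorem}

\begin{remark}
Condition \eqref{data} imposes no decay. The data may carry gravitational radiation of size $\vep$ at every height in every cusp; see Section \ref{sec-wave} for such data. When $n=3$, \eqref{main-est} gives decay for $r\leq(1-2\delta)\log t$. This is almost optimal, since the waves in Theorem \ref{thm-wave} travel with a speed $dr/d\log t$ close to $1$.
\end{remark}

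\begin{remark}
The constant $\vep_0$ depends on $M$. We do not claim uniformity along a sequence of Dehn fillings, nor do we treat closed manifolds in which several cusps are joined by necks.
\end{remark}

\subsection{Related works}
Our starting point is the method of \cite{Wang,WY}. There the Einstein equations are written in Gaussian normal gauge, and two components of the curvature are shown to solve a damped system of Maxwell type. The damping comes from the expansion and gives the rate $t^{-1}$ without any spectral information. The purely spatial curvature has no damping and is treated separately. We take over this scheme. What makes it suitable for cusps is that it uses no reference metric, and that its basic energy identity is unaffected by collapse. In \cite{Wang,WY} a uniform Sobolev inequality then turns the decay of the energy into uniform decay, which controls the nonlinear terms. By Theorem \ref{thm-wave}, that step has no analogue here.

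The closest result with cusps is due to Bellati and Reiris \cite{BR}. They prove stability of Reiris's double cusp solution on $\mathbb R\times\mathbb R\times\mathbb T^2$ under perturbations which preserve the $\mathbb T^2$ symmetry. Their spacetime has no hyperbolic core. Mondal and Yau \cite{MY} prove a volume stability theorem for data near the cone over a closed hyperbolic three-manifold. Stability of Minkowski space with borderline decay is studied by Shen \cite{Shen}, for asymptotically Euclidean data.

Several other ideas are borrowed. Averaging over collapsed fibres goes back to Cheeger, Fukaya and Gromov \cite{CFG}, and the splitting of a perturbation of a cusp into invariant and oscillating parts is used in \cite{Bam}. Integration along null rays is classical for Gowdy spacetimes \cite{Mon}. We let the highest derivatives grow at a fixed polynomial rate and recover the lower ones by interpolation, as in \cite{FRS}.

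\subsection{Comments on the proof}
The only bootstrap assumption is uniform smallness of the left side of \eqref{main-est}. No integrability in time is assumed.

\subsubsection{The inner region}
Under this assumption the energy estimates close with constants that do not depend on the injectivity radius. A Sobolev inequality which loses the factor $e^{(n-1)r/2}$ gives pointwise decay in the region $\log t\geq nr$.

\subsubsection{The outer region}
In the region $\log t\leq nr$ the cross-sections are so small that the metric agrees with its average over them, up to errors which are integrable in time. The average satisfies a system in $1+1$ dimensions. Exactly one of its unknowns, which describes the radiation moving up the cusp, is undamped. This unknown does not interact with itself: every quadratic term contains a damped factor. It therefore stays bounded, and this recovers the bootstrap assumption.

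\subsubsection{The limit}
A point at height $r$ may be exposed to radiation for a logarithmic time comparable to $r$. We therefore do not try to keep $g(t)$ uniformly close to $\gamma$. Closeness is proved only for the limit, after a change of coordinates in the cusps.

\subsection{Outline of the paper}
Section \ref{sec-pre} fixes the notation and the Sobolev inequalities. Section \ref{sec-eq} contains the equations, and Section \ref{sec-en} the a priori estimates. Both theorems are proved in Section \ref{sec-asy}. Local existence, a rigidity statement and a computation are placed in the appendices.

\section{Preliminary}\label{sec-pre}

\subsection{Geometric notations}
For a metric \eqref{gauss} we put
\[
\tau=\log t,\qquad K=\tfrac12\p_\tau g,\qquad \K=g+K .
\]
The shape operator of a slice with respect to $\p_t$ is $t^{-1}\K$. Unless stated otherwise, norms, traces and the connection $\n$ are those of $g$, and symmetric tensors are identified with endomorphisms by $g$. Let $D$ be the time derivative with $Dg=0$ which acts on vector fields by $DX=\p_\tau X+KX$. We write $A*B$ for a linear combination of contractions of $A\otimes B$, and $(A,B)*C$ for $A*C+B*C$. Then
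\begin{equation}\label{comm}
[D,\n]\Psi=K*\n\Psi+\n K*\Psi,\qquad \p_\tau\,d\mu_g=\tr K\,d\mu_g .
\end{equation}

\subsection{Lorentzian geometric equations}
Our curvature convention is $\Ric_{jl}=g^{ik}R_{ijkl}$. Define
\begin{align}
E&=-(DK+K+K^2),\label{riccati}\\
H_{ijk}&=\n_iK_{jk}-\n_jK_{ik},\label{codazzi}\\
J_{ijkl}&=R_{ijkl}+\K_{ik}\K_{jl}-\K_{il}\K_{jk}.\label{gausseq}
\end{align}
By the Riccati, Codazzi and Gauss equations, in $\breve g$-orthonormal frames with $e_0=\p_t$,
\[
t^2\breve R_{0j0k}=E_{jk},\qquad t^2\breve R_{ij0k}=-H_{ijk},\qquad t^2\breve R_{ijkl}=J_{ijkl}.
\]
In the same frames,
\begin{equation}\label{ricci}
\begin{split}
t^2\breve\Ric_{ij}&=\big(D\K+(\tr\K-1)\K+\Ric\big)_{ij},\\
t^2\breve\Ric_{00}&=-\big(\p_\tau\tr\K-\tr\K+|\K|^2\big).
\end{split}
\end{equation}
In vacuum, $E_{jl}=g^{ik}J_{ijkl}$. We abbreviate
\[
V=(K,E,H),\qquad U=(K,E,H,J).
\]

\subsection{Sobolev norms}
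The first lemma is a weighted form of Hamilton's interpolation inequalities \cite[\S12]{Ham}.

\begin{lemma}\label{lem-int}
Let $g$ be a complete metric on an $n$-manifold. Let $\phi>0$ be an integrable Lipschitz function with $|\n\phi|\leq\lambda\phi$, and define Sobolev norms by the measure $\phi\,d\mu_g$. Let $\Psi$ be a tensor with bounded derivatives of all orders. For $1\leq j\leq k$,
\begin{align}
\|\Psi\|_{W^{j,2k/j}}&\leq C\|\Psi\|_{L^\infty}^{1-j/k}\|\Psi\|_{H^k}^{j/k},\label{int1}\\
\|\Psi\|_{H^j}&\leq C\|\Psi\|_{L^2}^{1-j/k}\|\Psi\|_{H^k}^{j/k}.\label{int2}
\end{align}
If $i_1+\dots+i_l\leq k$, then
\begin{equation}\label{int3}
\big\||\n^{i_1}\Psi|\cdots|\n^{i_l}\Psi|\big\|_{L^2}\leq C\|\Psi\|^{l-1}_{L^\infty}\|\Psi\|_{H^k}.
\end{equation}
The constants depend only on $n,k,l,\lambda$ and the type of $\Psi$.
\end{lemma}

\begin{proof}
On a complete manifold, an integrable vector field with integrable divergence has total divergence zero. Hence for $p\geq2$,
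\[
\int|\n\Psi|^p\phi\leq C\int|\Psi||\n\Psi|^{p-2}\big(|\n^2\Psi|+|\n\Psi|\big)\phi .
\]
If $2/p=1/p_0+1/p_1$, H\"older's inequality gives $\|\Psi\|^2_{W^{1,p}}\leq C\|\Psi\|_{L^{p_0}}\|\Psi\|_{W^{2,p_1}}$. We apply this to $(\Psi,\dots,\n^{j-1}\Psi)$. Both $a_j=\|\Psi\|_{W^{j,2k/j}}$ and $a_j=\|\Psi\|_{H^j}$ then satisfy $a_j^2\leq Ca_{j-1}a_{j+1}$ for $0<j<k$, which implies \eqref{int1} and \eqref{int2}. Finally, \eqref{int3} follows from H\"older's inequality and \eqref{int1} with $i_1+\dots+i_l$ in place of $k$.
\end{proof}

Except in \eqref{hk} and Appendix \ref{app-loc}, we always take $\phi=1$.

\begin{lemma}\label{lem-sob}
Let $g$ be a complete metric on $M$ with sectional curvature in $[-2,-\frac12]$, and let $w(x)$ be the volume of the unit ball about $x$. For $p>n$,
\[
|\Psi(x)|\leq C_{n,p}\,w(x)^{-1/p}\|\Psi\|_{W^{1,p}},\qquad |\Psi(x)|\leq C_n\,w(x)^{-1/2}\|\Psi\|_{H^n}.
\]
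\end{lemma}

\begin{proof}
The universal cover has infinite injectivity radius and bounded curvature. By Kato's inequality, the Sobolev inequalities for tensors hold on its unit balls with uniform constants. It remains to see that $B(\tilde x,1)$ covers each point of $M$ at most $C/w(x)$ times. This multiplicity is bounded by the number of deck transformations which move $\tilde x$ by at most $2$. The intersection of $B(\tilde x,1)$ with the Dirichlet domain of $\tilde x$ has volume $w(x)$. Its images under those transformations are essentially disjoint and lie in $B(\tilde x,3)$, whose volume is bounded.
\end{proof}

\subsection{More conventions}
By Bieberbach's theorem each cusp has a finite regular cover $[0,\infty)\times\mathbb T$, where $\mathbb T$ is a flat torus with orthonormal linear coordinates $y^A$. Computations in a cusp are made on this cover. A tensor is \emph{invariant} if it is preserved by the translations of $\mathbb T$. We write $\p$ for any of the derivatives $\p_r$, $e^r\p_{y^A}$, acting on components in the frame $(\p_r,e^r\p_{y^A})$. This frame is orthonormal for $\gamma$, and the connection $\n^\gamma$ of $\gamma$ has constant coefficients in it. Thus bounds for $\p^j$, $j\leq k$, are equivalent to bounds for $(\n^\gamma)^j$, $j\leq k$.

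\section{The main equations}\label{sec-eq}

\subsection{Hyperbolic systems of Maxwell type}
The following form of the Bianchi equations is that of \cite[\S3]{Wang}, except that we do not split $J$ further.

\begin{lemma}\label{lem-bianchi}
In vacuum,
\begin{subequations}
\begin{align}
DE_{jk}+(n-2)E_{jk}+\n^iH_{ijk}&=K*(E,J),\label{b1}\\
DH_{ijk}+H_{ijk}+\n_iE_{jk}-\n_jE_{ik}&=K*H,\label{b2}\\
DH_{klj}+\n^iJ_{ijkl}&=(g,K)*H,\label{b3}\\
DJ_{ijkl}+\n_iH_{klj}-\n_jH_{kli}&=(g,K)*E+K*J.\label{b4}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Take an orthonormal frame which is parallel along $e_0=\p_t$. Then $t\breve\n_ie_0=\K_{ij}e_j$, and the normal part of $t\breve\n_ie_j$ is $\K_{ij}e_0$. The four equations are the components $(\alpha,\beta)=(0,k)$ and $(k,l)$ of
\[
\breve\n^\mu\breve R_{\mu j\alpha\beta}=0,\qquad\breve\n_{[0}\breve R_{ij]\alpha\beta}=0 .
\]
Besides the displayed derivatives, each equation contains $-2$ times its leading unknown, from the factor $t^2$, and products of $\K=g+K$ with curvature. The products with $g$ contribute $nE_{jk}-E_{jk}+g^{il}J_{ijlk}=nE_{jk}$ to \eqref{b1}, $2H_{ijk}+H_{ikj}-H_{jki}=3H_{ijk}$ to \eqref{b2}, and $2J+g*E$ to \eqref{b4}.
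\end{proof}

Each of the pairs \eqref{b1}--\eqref{b2} and \eqref{b3}--\eqref{b4} has the principal part
\[
De_j+\n^ib_{ij},\qquad Db_{ij}+\n_ie_j-\n_je_i,
\]
with tensor-valued $e$ and $b$. It is symmetric for the norm $|e|^2+\frac12|b|^2$.

\subsection{Transport equations for invariant metrics}\label{sec-inv}
In this subsection $\breve g$ is an invariant metric \eqref{gauss} on a cusp. It is not assumed to be vacuum. Write
\begin{equation}\label{invariant}
g=\ell^2dr^2+q_{AB}(dy^A+\beta^Adr)(dy^B+\beta^Bdr).
\end{equation}
Let $\nu=\ell^{-1}(\p_r-\beta^A\p_A)$ be the unit normal of the tori, and $\theta=\n\nu$ their second fundamental form. The tori are flat and $\n_\nu\nu=0$. For $X,Y,X',Y'$ tangent to the tori,
\begin{equation}\label{curv}
\begin{gathered}
R(\nu,X,\nu,Y)=-(\n_\nu\theta+\theta^2)(X,Y),\qquad R(X,Y,X',\nu)=0,\\
R(X,Y,X',Y')=\theta(X,Y')\theta(Y,X')-\theta(X,X')\theta(Y,Y').
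\end{gathered}
\end{equation}
Let $P$ be the restriction of $\K$ to the tori, and define
\[
\kappa=K(\nu,\nu),\qquad\zeta(X)=K(\nu,X),\qquad\chi=P+\theta,\qquad\chib=P-\theta .
\]
Let $\Dt$ be the projection of $D$ onto the tori, and put
\[
L=\Dt+\n_\nu,\qquad\Lb=\Dt-\n_\nu .
\]
These operators preserve $q$. On invariant functions they act as $\p_\tau\pm\ell^{-1}\p_r$, so $L$ points up the cusp and $\Lb$ points down. The symbol $\F$ stands for linear expressions, with constant coefficients, in the components \eqref{ricci} of $t^2\breve\Ric$ relative to $\nu$ and the tori.

\begin{lemma}\label{lem-inv}
With $T=\frac12(\tr\chib)\chi+\frac12(\tr\chi)\chib-2\zeta\otimes\zeta$, we have
\begin{align*}
\Lb\chi+\kappa\chi+T&=\F,\\
L\chib+\kappa\chib+T&=\F,\\
\Dt\zeta+(P-1+\tr P)\zeta&=\F,\\
\p_\tau\kappa+\kappa+\kappa^2+3|\zeta|^2-\tfrac12\big(\tr\chi\tr\chib-\langle\chi,\chib\rangle\big)&=\F .
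\end{align*}
For invariant tensors $\Psi$ tangent to the tori,
\begin{equation}\label{comm2}
[\Dt,\n_\nu]\Psi=-\kappa\n_\nu\Psi+[\chi,\chib]*\Psi .
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{app-id}. On the cone, $P=q$ and $\theta=-q$. We therefore set
\[
G=(\chi,\zeta,\kappa),\qquad\psi=\chib-2q,
\]
so that
\begin{equation}\label{Ptheta}
P-q=\tfrac12(\chi+\psi),\qquad\theta+q=\tfrac12(\chi-\psi).
\end{equation}
Lemma \ref{lem-inv} becomes
\begin{subequations}\label{sys}
\begin{align}
\Lb\chi+(n-1)\chi+(\tr\chi)q&=\Q+\F,\label{s1}\\
\Dt\zeta+(n-1)\zeta&=\Q+\F,\label{s2}\\
\p_\tau\kappa+\kappa-(n-2)\tr\chi&=\Q+\F,\label{s3}\\
L\psi+(n-1)\chi+(2\kappa+\tr\chi)q&=\Q+\F,\label{s4}
\end{align}
\end{subequations}
where $\Q$ stands for terms of the form $G*(G,\psi)$. No term $\psi*\psi$ occurs. This is the null structure on which the proof rests. Note also that $[\chi,\chib]=[\chi,\psi]$ in \eqref{comm2}.

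\section{Energy estimates}\label{sec-en}

The aim of this section is the following a priori estimate.

\begin{theorem}\label{thm-apriori}
Let $\delta>0$ be small, depending on $n$. There are $N$, $\Ld_0>0$ and $C$ with the following property. Let \eqref{gauss} be a vacuum metric on $[1,t_*]\times M$ with bounded derivatives of all orders, and let $\vep$ be defined by \eqref{data}. If
\begin{equation}\label{boot}
\Ld:=\vep+\sup_{[1,t_*]\times M}|U|\leq\Ld_0,
\end{equation}
then $\Ld\leq C\vep$. The constants do not depend on $t_*$.
\end{theorem}

\subsection{Bootstrap assumptions}
We assume \eqref{boot}. The constants are chosen in the following order: $C_0=C_0(n)\geq1$ from Lemma \ref{lem-top}; then $\delta$; then an integer $N\geq(n+5)(C_0+n)/\delta$; finally $\Ld_0$. Implicit constants in $\lesssim$ may depend on $M$, $\delta$ and $N$. Put
\[
\alpha=\frac5N,\qquad\Ld_*=\vep^\alpha\Ld^{1-\alpha},\qquad\mu=\frac1{2n}.
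\]
Then $\vep\leq\Ld_*\leq\Ld$, and it suffices to prove $\Ld\lesssim\Ld_*$.

The letter $c$ denotes constants depending only on $n$, and $Z$ denotes factors of the form $(te^r)^{c\delta}$. Both may change from line to line. The inner and outer regions are
\[
\In=\{\tau\geq nr\},\qquad\Out=\{\tau\leq nr\},
\]
the latter being taken inside the cusps. Only finitely many factors $Z$ will occur. We choose $\delta$ so small that each of them satisfies
\begin{equation}\label{Z}
Zt^{-1}e^{\frac{n-1}2r}\leq t^{-1/2}\ \text{ in }\In,\qquad Ze^{-r}\leq e^{-r/2}\leq t^{-\mu}\ \text{ in }\Out .
\end{equation}

For $\Ld_0$ small, \eqref{gausseq} shows that the sectional curvature of $g$ lies in $[-2,-\frac12]$. Integration of $\p_\tau g=2K$ gives
\begin{equation}\label{equiv}
\tfrac12t^{-\delta}\gamma\leq g\leq2t^\delta\gamma .
\end{equation}
Thus $g$ is complete and has finite volume. Its unit ball about $x$ contains the $\gamma$-ball of radius $\frac12t^{-\delta/2}$, so
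\begin{equation}\label{vol}
w(x)\gtrsim t^{-n\delta}e^{-(n-1)r}.
\end{equation}
Since $M$ has finite volume, $\|U\|_{H^N}\lesssim\vep$ at $t=1$.

\subsection{Higher-order estimates for $U$}

\begin{lemma}\label{lem-top}
There is $C_0=C_0(n)$, independent of $N$, such that $\|U\|_{H^N}\lesssim\vep\,t^{C_0}$.
\end{lemma}

\begin{proof}
We list $H$ twice among the components of $U$, once for each pair in Lemma \ref{lem-bianchi}, and use the norms for which the pairs are symmetric. Together with \eqref{riccati} they form a system
\[
DU+A^i\n_iU=BU+U*U,
\]
where $A$ and $B$ are built from $g$ with constant coefficients and each $A^i$ is symmetric. By \eqref{comm} and \eqref{gausseq},
\[
D\n^kU+A^i\n_i\n^kU=B\n^kU+\mathcal R_k .
\]
Here $B$ acts only on the indices of $U$, so its norm is independent of $k$. The remainder $\mathcal R_k$ consists of terms $g*\n^jU$ with $j<k$, and of products of two or three derivatives of $U$ of total order at most $k$.

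Let $\phi$ be a time-independent weight as in Lemma \ref{lem-int}, and let $\Ld\leq1$. We pair the equation with $\phi\n^kU$, integrate by parts and apply \eqref{int3}. This gives
\begin{equation}\label{hk}
\frac d{d\tau}\|\n^kU\|_{L^2}\leq\big(C_0-1+c\lambda+C_{k,\lambda}\Ld\big)\|\n^kU\|_{L^2}+C_{k,\lambda}\|U\|_{H^{k-1}},
\end{equation}
where the last term is absent for $k=0$. Now take $\phi=1$, $\lambda=0$, and $\Ld_0$ so small that $C_{k,0}\Ld_0\leq\frac12$ for $k\leq N$. Induction on $k$ yields $\|U\|_{H^k}\lesssim\vep(1+\tau)^kt^{C_0-1/2}$.
\end{proof}

\subsection{Zero-order estimates for $K$, $E$ and $H$}

\begin{lemma}\label{lem-zero}
We have $\|V\|_{L^2}\lesssim\vep\,t^{-1+\delta}$.
\end{lemma}

\begin{proof}
Put $a^2=\|E\|^2_{L^2}+\frac12\|H\|^2_{L^2}$ and $b=\|K\|_{L^2}$. Pair \eqref{b1} with $E$ and \eqref{b2} with $\frac12H$. The terms with spatial derivatives add up to $\n^i(H_{ijk}E^{jk})$ and integrate to zero. The undamped component $J$ enters only through $\|K*J\|_{L^2}\leq c\Ld b$. Using $n-2\geq1$, and then \eqref{riccati}, we find
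\[
\frac{da}{d\tau}\leq-(1-c\Ld)a+c\Ld b,\qquad\frac{db}{d\tau}\leq-(1-c\Ld)b+a .
\]
For $\Ld_0$ small, $a+\frac\delta2b$ therefore decays at least like $e^{-(1-\delta)\tau}$.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem-point}
For $j\leq4$,
\begin{align}
|\n^jV|&\lesssim\vep\,t^{-1+c\delta}e^{\frac{n-1}2r},\label{pV}\\
|\n^jU|&\lesssim\Ld_*Z.\label{pU}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{int2}, Lemmas \ref{lem-top} and \ref{lem-zero} and the choice of $N$, we have $\|V\|_{H^{n+4}}\lesssim\vep t^{-1+2\delta}$. Lemma \ref{lem-sob} and \eqref{vol} give \eqref{pV}. Next let $p=2N/5>n$. By Lemma \ref{lem-sob} and \eqref{int1},
\[
|\n^jU|\lesssim w^{-1/p}\|U\|_{W^{5,p}}\lesssim\Ld^{1-\alpha}\big(\vep\,t^{C_0}w^{-1/2}\big)^\alpha .
\]
Since $\alpha(C_0+n)\leq\delta$, this implies \eqref{pU}.
\end{proof}

\subsection{Estimates for the averaged metric}

\begin{lemma}\label{lem-coord}
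For $j\leq4$, in the norm of $\gamma$,
\begin{gather}
|(\n^\gamma)^j(g-\gamma)|+|(\n^\gamma)^j\p_\tau g|+|(\n^\gamma)^j\p^2_\tau g|\lesssim\Ld_*Z,\label{c1}\\
|(\n^\gamma)^j\p_\tau g|\lesssim\vep Zt^{-1}e^{\frac{n-1}2r}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{equiv}, passing between the norms of $g$ and $\gamma$ costs a factor $Z$. The tensor $\Gamma=\n-\n^\gamma$ satisfies $\p_\tau\Gamma=g*\n K$. By \eqref{comm},
\[
D\n^j\Gamma=g*\n^{j+1}K+\sum_{i=0}^j\n^iK*\n^{j-i}\Gamma .
\]
The term with $i=0$ is at most $\delta|\n^j\Gamma|$. Integrating in $\tau$ at a fixed point and using \eqref{pU}, we obtain by induction $|\n^j\Gamma|\lesssim\Ld_*Z$ for $j\leq3$.

For any tensor $\Psi$ and $j\leq4$, $(\n^\gamma)^j\Psi$ is a sum of products of one factor $\n^i\Psi$, $i\leq j$, with factors $\n^l\Gamma$, $l\leq3$. We apply this to $g$, to $\p_\tau g=2K$ and to $\p_\tau^2g=2(K^2-K-E)$, and use Lemma \ref{lem-point}. The bound for $g-\gamma$ itself follows by integrating the bound for $\p_\tau g$.
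\end{proof}

In each cusp let $\mathring g$ be the average of $g$ over the translations of $\mathbb T$. It satisfies \eqref{equiv}. From now on, the quantities of Section \ref{sec-inv} are those of the invariant metric $-dt^2+t^2\mathring g$. Its tensors $K$, $J$ and its connection are marked by a ring.

\begin{lemma}\label{lem-av}
In $\Out$, in the norm of either $g$ or $\mathring g$,
\[
|K-\mathring K|+|\n K-\mathring\n\mathring K|+|J-\mathring J|+|\F|+|\mathring\n_\nu\F|\lesssim\Ld_*e^{-r/2}.
\]
\end{lemma}

\begin{proof}
A function $f$ differs from its average over $\mathbb T$ by at most $C\sup|\p_yf|\leq Ce^{-r}\sup|\p f|$. Averaging commutes with $\p$ and $\p_\tau$. Hence \eqref{c1} gives
\begin{equation}\label{osc}
|\p^j\p_\tau^i(g-\mathring g)|\lesssim\Ld_*Ze^{-r},\qquad i\leq2,\quad j\leq3.
\end{equation}
Consider $K$, $\n K$, $J$, the right sides of \eqref{ricci}, and the first covariant derivatives of the latter. The components of each are fixed polynomials in $g^{-1}$ and in $\p^j\p_\tau^ig$ with $i\leq2$, $j\leq3$. All these arguments are $\lesssim Z$, both for $g$ and for $\mathring g$. So the values for $g$ and $\mathring g$ differ by $\lesssim\Ld_*Ze^{-r}$. The expressions \eqref{ricci} vanish for $g$, and $\mathring\n_\nu$ preserves the splitting into $\nu$ and the tori. The lemma now follows from \eqref{Z}.
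\end{proof}

\subsection{Estimates in the outer region}
For an invariant tensor write $|\Psi|_1=|\Psi|+|\mathring\n_\nu\Psi|$, in the norm of $\mathring g$.

\begin{proposition}\label{prop-out}
In $\Out$ we have $|G|_1\lesssim\Ld_*t^{-\mu}$ and $|\psi|_1\lesssim\Ld_*$.
\end{proposition}

\begin{proof}
Let
\[
X(s)=\sup_{\Out\cap\{t\leq s\}}\big(t^\mu|G|_1+|\psi|_1\big).
\]
This is continuous in $s$, because all derivatives of the solution are bounded on $[1,t_*]\times M$. Moreover $X(1)\lesssim\vep$. We work in $\Out\cap\{t\leq s\}$ and assume $X=X(s)\leq1$. Put $Y=\Ld_*+X^2$.

Apply $\mathring\n_\nu$ to \eqref{sys}. By \eqref{comm2}, $(\mathring\n_\nu G,\mathring\n_\nu\psi)$ satisfies a system with the same left sides. Every nonlinear term in either system has at least two factors, one of which is a component of $G$ or $\mathring\n_\nu G$. By Lemma \ref{lem-av} and \eqref{Z}, all right sides are therefore $\lesssim Yt^{-\mu}$. We treat the two systems together.

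\textbf{1) Estimates for $\chi$.} Follow the integral curve of $\p_\tau-\ell^{-1}\p_r$ backwards from a point of $\Out$. Along it $\tau$ decreases and $r$ increases. So it stays in $\Out$, and by \eqref{equiv} it reaches $\tau=0$. The term $(\tr\chi)q$ in \eqref{s1} has a nonnegative product with $\chi$. Thus
\[
|\chi|_1\lesssim\vep e^{-(n-1)\tau}+\int_0^\tau e^{-(n-1)(\tau-\tau')}Ye^{-\mu\tau'}d\tau'\lesssim Yt^{-\mu}.
\]

\textbf{2) Estimates for $\zeta$ and $\kappa$.} The lines $r=\mathrm{const}$ also stay in $\Out$ towards the past. Equations \eqref{s2} and \eqref{s3} have damping at least $1>\mu$, and the linear source in \eqref{s3} was estimated in the first step. Hence $|G|_1\lesssim Yt^{-\mu}$.

\textbf{3) Estimates for $\psi$.} Follow the integral curve of $\p_\tau+\ell^{-1}\p_r$ backwards until it first meets $\{\tau=0\}$ or $\{\tau=nr\}$. In the first case $|\psi|_1\lesssim\vep$ at the endpoint. In the second case the endpoint lies in $\In$ as well as in $\Out$. There \eqref{pV}, \eqref{Z} and Lemma \ref{lem-av} give $|\mathring K|_1\lesssim\Ld_*$, and \eqref{Ptheta} gives
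\[
|\psi|_1\leq2|\mathring K|_1+|\chi|_1\lesssim Y .
\]
By \eqref{s4} and the first two steps, $|L\psi|+|L\mathring\n_\nu\psi|\lesssim Ye^{-\mu\tau}$ along the curve. This is integrable in $\tau$, so $|\psi|_1\lesssim Y$.

We have shown that $X\leq1$ implies $X\lesssim\Ld_*+X^2$. Since $\Ld_*\leq\Ld_0$ is small, continuity gives $X\lesssim\Ld_*$.
\end{proof}

\subsection{Closure of the bootstrap argument}

\begin{proof}[Proof of Theorem \ref{thm-apriori}]
First consider $\Out$. Proposition \ref{prop-out} and \eqref{Ptheta} give $|\mathring K|_1+|\theta+q|_1\lesssim\Ld_*$. The derivatives of the invariant tensor $\mathring K$ along the tori are of the form $\theta*\mathring K$. Hence $|\mathring\n\mathring K|\lesssim\Ld_*$. By \eqref{curv} and \eqref{gausseq}, also $|\mathring J|\lesssim\Ld_*$. Lemma \ref{lem-av} transfers these bounds to $K$, $\n K$ and $J$. Since $H$ is given by \eqref{codazzi} and $E$ is a trace of $J$, we have $|U|\lesssim\Ld_*$ in $\Out$.

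In $\In$, \eqref{pV} and \eqref{Z} give $|V|+|\n V|\lesssim\vep t^{-1/2}$. By \eqref{b4},
\begin{equation}\label{DJ}
|DJ|\lesssim|\n H|+|E|+|K| .
\end{equation}
We integrate this at a fixed point of $M$ from the time $\tau=nr$. At that time the point lies in $\Out$ or on the initial slice. Therefore $|J|\lesssim\Ld_*$ in $\In$.

Altogether $\Ld\lesssim\vep^\alpha\Ld^{1-\alpha}$, which means $\Ld\lesssim\vep$.
\end{proof}

\section{Asymptotics}\label{sec-asy}

It suffices to prove Theorem \ref{thm-main} for small $\delta$, with $c\delta$ in place of $\delta$ in \eqref{main-est}.

\subsection{Global existence and completeness}
Proposition \ref{prop-loc} provides a local solution. The quantity $\Ld$ in \eqref{boot} is continuous in $t_*$ and is $\lesssim\vep$ for $t_*=1$. For $\vep_0$ small, Theorem \ref{thm-apriori} keeps it below $\Ld_0/2$. By Proposition \ref{prop-loc} the solution exists for all $t\geq1$. All estimates of Section \ref{sec-en} now hold globally, with $\Ld$ and $\Ld_*$ replaced by $\vep$.

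On bounded time intervals $g$ is uniformly equivalent to the complete metric $\gamma$. So the slices are Cauchy hypersurfaces, and $t\to\infty$ along each future inextendible causal curve. Along an affinely parametrized causal geodesic $(t,x)$ we have
\[
\ddot t=-t\,\K(\dot x,\dot x)\leq0 .
\]
Hence $\dot t$ is bounded, and the affine parameter is unbounded. The spacetime is thus future causally geodesically complete. In particular it is the whole future part of the maximal development.

\subsection{The limiting metric}
By \eqref{c2}, $g(t)$ converges in $C^4$ on compact sets to a tensor $g_\infty$. In $\In$ we have $|K|\lesssim\vep t^{-1/2}$. So at each point, $g_\infty$ and the value of $g$ at time $\tau=nr$ agree within a factor $2$, and $g_\infty$ is a metric. By \eqref{gausseq},
\[
\Ric+(n-1)g=E+O(|K|)\longrightarrow0 .
\]
Hence $g_\infty$ is Einstein. On the core and on $\{r\leq3\}$ it is $O(\vep)$-close to $\gamma$ in $C^4$. We now construct coordinates in which it is close to $\gamma$ in the cusps.

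Fix a height $r$. By \eqref{c2} and \eqref{Z}, the derivatives of order at most $4$ of $g_\infty$ at this height differ from those of $g$ at time $\tau=nr$ by $\lesssim\vep e^{-nr/2}$. With \eqref{equiv}, \eqref{c1} and \eqref{osc} we get, for $j\leq3$,
\begin{equation}\label{lim1}
g_\infty\gtrsim e^{-c\delta r}\gamma,\qquad|\p^jg_\infty|\lesssim e^{c\delta r},\qquad|\p^j(g_\infty-\mathring g_\infty)|\lesssim\vep e^{-r+c\delta r}.
\end{equation}
At time $\tau=nr$ we have $t^{-\mu}=e^{-r/2}$. The identity $\theta+q=\chi-(P-q)$, together with Proposition \ref{prop-out}, \eqref{pV} and Lemma \ref{lem-av}, gives $|\theta+q|_1\lesssim\vep e^{-r/2}$ at that time. Moreover $\p_\tau\log\ell=\kappa$, and $|\kappa|\lesssim\vep t^{-\mu}$ in both regions. Therefore the metric $\mathring g_\infty$, written in the form \eqref{invariant}, satisfies
\begin{equation}\label{lim2}
|\theta+q|_1\lesssim\vep e^{-r/2},\qquad|\ell-1|\lesssim\vep .
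\end{equation}

Introduce the coordinates
\[
r'=\int_0^r\ell,\qquad y'=y+\int_0^r\beta .
\]
This change commutes with the deck group of the torus cover, because averaging does. In the new coordinates $\mathring g_\infty=dr'^2+q$. The metric $q'=e^{2r'}q$ satisfies $\frac12q'^{-1}\p_{r'}q'=\theta+1$ as an endomorphism. By \eqref{lim2} the right side is integrable in $r'$, with integral $O(\vep)$. So $q'=\sigma+O(\vep)$, and its first two derivatives are $O(\vep)$. Thus $\mathring g_\infty$ is $O(\vep)$-close in $C^2$ to $dr'^2+e^{-2r'}\sigma$. By \eqref{lim1}, the difference $g_\infty-\mathring g_\infty$ is $O(\vep)$ in the $C^2$ norm of $\mathring g_\infty$.

On $\{r\leq2\}$ the change of coordinates is $O(\vep)$-close to the identity in $C^3$. We cut it off there and extend it by the identity to the core. The result is a diffeomorphism $\Phi$ of $M$ with
\[
\|\Phi_*g_\infty-\gamma\|_{C^2}\lesssim\vep .
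\]
By Proposition \ref{prop-rigid}, $g_\infty$ is isometric to $\gamma$.

It follows that $J\to0$ at each point as $t\to\infty$. Integrating \eqref{DJ} from $t=\infty$ and using \eqref{pV}, we get $|J|\lesssim\vep t^{-1+c\delta}e^{(n-1)r/2}$. Together with \eqref{pV} and $|U|\lesssim\vep$, this is \eqref{main-est}. Theorem \ref{thm-main} is proved.

\subsection{Persistence of radiation}\label{sec-wave}
We prove Theorem \ref{thm-wave}. On the given cusp let $\Theta$ be a trace-free symmetric tensor, tangent to the tori, with constant components in the frame $(\p_r,e^r\p_{y^A})$ and with $|\Theta|_\gamma=1$. For every regular function $f(r)$ supported in $\{r>0\}$, the tensor $f\Theta$ is trace-free and divergence-free for $\gamma$. Put
\[
g_0=\varphi^{\frac4{n-2}}\gamma,\qquad k_0=-g_0-s\varphi^{-2}f\Theta .
\]
The momentum constraint holds, and the Hamiltonian constraint is the Lichnerowicz equation for $\varphi$. Its linearization at $s=0$, $\varphi=1$ is a positive multiple of $-\Delta_\gamma+n$. By the maximum principle and Schauder estimates, this operator is invertible on uniform H\"older spaces, defined on the universal cover. So for small $s>0$ there is a regular solution with $\|\varphi-1\|_{C^{N+2}}\lesssim s^2$. Note that $f$ need not decay.

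Now take $f(r)=f_0(r-r_0)$, where $r_0\geq1$, $0\leq f_0\leq1$, $f_0(0)=1$, and $f_0$ is supported in $(-\frac1{4n},\frac1{4n})$. Then $\vep\lesssim s$, and all constants below are independent of $r_0$. Denote trace-free parts by a hat. Initially $\hat\chi$ and $\hat\psi$ both equal $sf\Theta+O(s^2)$. By \eqref{s1}, \eqref{s4}, Lemma \ref{lem-av} and Proposition \ref{prop-out},
\begin{equation}\label{hat}
|\Lb\hat\chi+(n-1)\hat\chi|+|L\hat\psi+(n-1)\hat\chi|\lesssim s^2e^{-\mu\tau}+se^{-r/2}\quad\text{in }\Out .
\end{equation}

Let $\mathcal C$ be the integral curve of $\p_\tau+\ell^{-1}\p_r$ through $(\tau,r)=(0,r_0)$. Since $\ell\leq2$, we have $r\geq r_0+\tau/2$ on $\mathcal C$. In particular $\mathcal C$ stays in $\Out$. The integral curve of $\p_\tau-\ell^{-1}\p_r$ through the point of $\mathcal C$ at time $\tau$ starts at a height at least $r_0+\tau$. There $f$ vanishes unless $\tau<\frac1{4n}$. Put $\eta=s^2+se^{-r_0/2}$. Integrating \eqref{hat} along these curves, we find that on $\mathcal C$
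\[
|\hat\chi|\leq s\,\mathbf 1_{\{\tau<1/(4n)\}}+C\eta e^{-\mu\tau}.
\]
Integrating \eqref{hat} along $\mathcal C$ itself gives
\[
|\hat\psi|\geq s-\frac{n-1}{4n}s-C\eta\geq\frac s2,
\]
once $r_0$ is fixed large and $s$ is small. By \eqref{Ptheta} and Lemma \ref{lem-av},
\[
\liminf_{t\to\infty}\ \sup_M|K|\geq s/4 .
\]
On the other hand, \eqref{riccati} gives $\p_\tau|K|\leq-(1-C\vep)|K|+|E|$ at each point. Hence $\limsup_{t\to\infty}\sup_M|E|\geq s/5$ for small $s$. This proves Theorem \ref{thm-wave}.

\appendix

\section{Local existence theorem}\label{app-loc}

\begin{proposition}\label{prop-loc}
Let $(g_0,k_0)$ be regular vacuum data, with $g_0$ uniformly equivalent to $\gamma$. For some $t_*>1$ they have a development \eqref{gauss} on $[1,t_*]\times M$ with bounded derivatives of all orders. If such a development exists on every compact subinterval of $[1,t_1)$, with $t_1<\infty$ and $|U|\leq\Ld_0$, then it extends beyond $t_1$.
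\end{proposition}

\begin{proof}
Lift the data to $\mathbb H^n$, where they are uniformly bounded in every $H^k$ on unit balls. The local existence and uniqueness theorem in wave gauge, with finite speed of propagation \cite{CB}, gives a development on a slab of uniform thickness with bounded derivatives. By uniqueness it is invariant under the deck group. On a thinner slab the normal exponential map of the initial slice is a diffeomorphism with bounded derivatives. This gives \eqref{gauss}.

For the second statement, note that $g$ is uniformly equivalent to $\gamma$ on $[1,t_1)$. For $x_0\in\mathbb H^n$, the weight $\phi=\exp(-n\,d_\gamma(x_0,\cdot))$ is integrable on $\mathbb H^n$ and satisfies $|\n\phi|\leq\lambda\phi$, uniformly in $x_0$ and $t<t_1$. Inequality \eqref{hk} holds on the universal cover with this weight, for every $k$. Gr\"onwall's inequality bounds all weighted norms $\|U\|_{H^k}$, uniformly in $x_0$. By the Sobolev inequality on unit balls of the cover, every $\n^kU$ is bounded. The argument of Lemma \ref{lem-coord} then bounds all derivatives of $g$, $\p_\tau g$ and $\p_\tau^2g$. So $(g,K)$ has a regular limit at $t_1$, and the first statement applies again.
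\end{proof}

\section{The rigidity theorem}

The next statement combines the usual gauge fixing for Einstein metrics (see \cite{Biq}) with Koiso's inequality \cite{Koi}. We include a proof for manifolds with cusps.

\begin{proposition}\label{prop-rigid}
There is $\vep_1>0$ such that every metric $g$ of class $C^4$ on $M$ with $\Ric=-(n-1)g$ and $\|g-\gamma\|_{C^2}\leq\vep_1$ is isometric to $\gamma$.
\end{proposition}

\begin{proof}
In this proof norms and derivatives refer to $\gamma$, and H\"older norms are taken on the universal cover. Consider the tension field of the map $\exp X:(M,g)\to(M,\gamma)$. Its linearization in the vector field $X$ at $g=\gamma$, $X=0$ is $\Delta X-(n-1)X$. This is an isomorphism $C^{2,1/2}\to C^{0,1/2}$, by the maximum principle and Schauder estimates. The implicit function theorem gives a harmonic map whose lift is $O(\vep_1)$-close to the identity in $C^{2,1/2}$. It is therefore a diffeomorphism.

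We push $g$ forward by this map. Then $h=g-\gamma$ is $O(\vep_1)$ in $C^1$, and the identity map is harmonic. In this gauge the Einstein equation reads \cite[Lemma 2.1]{Shi}
\[
g^{ab}\n_a\n_bh+2h-2(\tr h)\gamma=O\big(|h|^2+|\n h|^2\big).
\]
We pair it with $h$ and integrate by parts, which is allowed because $M$ is complete and has finite volume. This gives
\begin{equation}\label{rig}
\|\n h\|_{L^2}^2-2\|h\|_{L^2}^2+2\|\tr h\|_{L^2}^2\leq C\vep_1\|h\|^2_{H^1}.
\end{equation}
For the trace-free part $\hat h$, commuting derivatives yields
\[
\|\n\hat h\|^2_{L^2}-n\|\hat h\|^2_{L^2}=\tfrac12\|\n_i\hat h_{jk}-\n_j\hat h_{ik}\|^2_{L^2}+\|\operatorname{div}\hat h\|^2_{L^2}\geq0 .
\]
Since $n\geq3$ and $|\tr h|^2=n|h-\hat h|^2$, the left side of \eqref{rig} is at least a positive multiple of $\|h\|^2_{H^1}$. So $h=0$ if $\vep_1$ is small.
\end{proof}

\section{Some identities}\label{app-id}

\begin{proof}[Proof of Lemma \ref{lem-inv}]
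As endomorphisms in the basis $\p_A$,
\[
S:=P-1=\tfrac12q^{-1}\p_\tau q,\qquad\theta=\tfrac1{2\ell}q^{-1}\p_rq,
\]
and $\kappa=\p_\tau\log\ell$. On invariant vector fields tangent to the tori, $\Dt=\p_\tau+S$ and $\n_\nu=\ell^{-1}\p_r+\theta$. Equality of the mixed derivatives of $q$ gives $\p_\tau(\ell\theta)-\p_rS=2\ell[\theta,S]$. Since $2[\theta,S]=[\chi,\chib]$, this implies \eqref{comm2}. It can also be written as
\begin{equation}\label{i0}
\Dt\theta-\n_\nu P+\kappa\theta=0 .
\end{equation}

Next, $D\nu=-\zeta$, and $DX=\Dt X+\zeta(X)\nu$ for $X$ tangent to the tori. Hence the tangential, mixed and normal components of $D\K$ are
\[
\Dt P-2\zeta\otimes\zeta,\qquad\Dt\zeta+(P-1-\kappa)\zeta,\qquad\p_\tau\kappa+2|\zeta|^2 .
\]
We insert these, \eqref{curv} and $\tr\K=1+\kappa+\tr P$ into \eqref{ricci}, and obtain
\begin{align}
\Dt P+(\kappa+\tr P)P-\n_\nu\theta-(\tr\theta)\theta-2\zeta\otimes\zeta&=\F,\label{i1}\\
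\Dt\zeta+(P-1+\tr P)\zeta&=\F,\label{i2}\\
\p_\tau\kappa+2|\zeta|^2+(\kappa+\tr P)(1+\kappa)-\nu(\tr\theta)-|\theta|^2&=\F,\label{i3}\\
\p_\tau(\kappa+\tr P)+\kappa+\kappa^2-\tr P+2|\zeta|^2+|P|^2&=\F.\label{i4}
\end{align}
The sum and the difference of \eqref{i1} and \eqref{i0} are the first two equations of the lemma, because
\[
(\tr P)P-(\tr\theta)\theta=\tfrac12(\tr\chib)\chi+\tfrac12(\tr\chi)\chib .
\]
The third equation is \eqref{i2}. For the fourth, add \eqref{i3} and \eqref{i4}, subtract the trace of \eqref{i1}, and use $|P|^2-|\theta|^2=\langle\chi,\chib\rangle$ and $(\tr P)^2-(\tr\theta)^2=\tr\chi\tr\chib$.
\end{proof}

\end{document}
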